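\documentclass[final]{amsart}

\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\mathbb{C}^{*}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SG}{\mathfrak{S}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Relative Hilbert schemes via labelled points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Setayesh determined the Betti numbers of the Hilbert scheme of points of a surface $S$ relative to a smooth divisor and, for a line in $\PP^2$, a presentation of its cohomology. We give a short proof of both results. A dimension count reduces them to the space of labelled points, which is an iterated blow-up of a power of $S$. The first result then becomes the blow-up formula, and the second becomes the usual presentation of the Chow groups of a toric variety.
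\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relative Hilbert Scheme}

Let $S$ be a nonsingular quasi-projective complex surface and $D\subset S$ a smooth divisor. The relative Hilbert scheme $S^{[n]}_D$ of Li and Wu \cite{LW} enlarges the Hilbert scheme $(S\setminus D)^{[n]}$: points that approach $D$ pass into a chain of ruled surfaces, called bubbles, attached along $D$. It is a smooth Deligne--Mumford stack of dimension $2n$.

Its cohomology was computed by Setayesh \cite{Se}. We give new proofs of his two main results, Theorems \ref{betti} and \ref{relations} below, and of his auxiliary Theorem \ref{chow}. All Chow, homology and cohomology groups have rational coefficients.

\subsection{G\"ottsche's Formula}

We write $P_V(t)=\sum b_i(V)t^i$ for either the ordinary or the virtual Poincar\'e polynomial of $V$, that is, for
$$\sum_i \dim H^i(V)\,t^i\qquad\text{or}\qquad\sum_{i,j}(-1)^{i+j}\dim \mathrm{gr}^W_jH^i_c(V)\,t^j .$$
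Everything below holds with either choice, and the two agree when $V$ is smooth and proper. Put $\hat P_V=t^{-\dim V}P_V$ and $\hat H_S(q,t)=\sum_n q^n\hat P_{S^{[n]}}(t)$. For a partition $\lambda$ with $\ell=\ell(\lambda)$ parts, let $G_\lambda\subset\SG_\ell$ be the group permuting equal parts, and put $V^{(\lambda)}=V^\ell/G_\lambda$. The formula of G\"ottsche and G\"ottsche--Soergel can be written as follows.

\begin{theorema}\cite{Go,GS}
$\hat H_S(q,t)=\sum_\lambda q^{|\lambda|}\hat P_{S^{(\lambda)}}(t)$.
\end{theorema}

Its relative version involves the two products
$$C_D(q,t)=\prod_{m\ge1}\frac{(1+t^{-1}q^m)^{b_1(D)}}{(1-t^{-2}q^m)^{b_0(D)}(1-q^m)^{b_2(D)}},\qquad
C'_D(q,t)=\prod_{m\ge1}\frac{(1+tq^m)^{b_1(D)}}{(1-q^m)^{b_0(D)}(1-t^2q^m)^{b_2(D)}}.$$

\begin{theorem}\label{betti}
If $D$ is complete, for instance if $S$ is projective, then
\begin{equation}\label{main}
\sum_{n\ge0}q^n\hat P_{S^{[n]}_D}(t)=\frac{(t^2-1)\hat H_S(q,t)}{t^2C_D(q,t)-C_D(q,t^{-1})}.
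\end{equation}
For arbitrary $D$ the formula holds with $C'_D(q,t)$ in place of $C_D(q,t^{-1})$.
\end{theorem}

Setayesh credits \eqref{main} to Pandharipande. He states it without assuming that $D$ is complete, but for noncomplete $D$ the change above is necessary (Remark \ref{complete}). His proof stratifies by the number of bubbles. It is brief once one has G\"ottsche's formula for the virtual Betti numbers of open surfaces, together with a theory of virtual Poincar\'e polynomials of stacks and of quotients. Our proof needs neither. G\"ottsche's formula is a by-product of it, and weights enter only if one chooses the virtual reading of the statement. It also gives the ordinary Betti numbers when $S$ is not projective.

\subsection{Nakajima's Basis}

Nakajima \cite{Na} and Grojnowski \cite{Gr} found a basis for the homology of $S^{[n]}$. Its members are loci of subschemes whose points have prescribed multiplicities and lie on prescribed cycles. For a line in the plane, Setayesh defined similar \emph{product cycles} in $S^{[n]}_D$ and found four families of relations among them. We write these out in Section \ref{genrel}.

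\begin{theorem}\label{relations}
Let $S=\PP^2$ and let $D$ be a line. The product cycles span $H^*(S^{[n]}_D)$. The Point-Bubble, Point-Point, Point-Line and Line-Line relations hold, and they span all linear relations among the product cycles.
\end{theorem}

\begin{theorem}\label{chow}
For the same pair, the cycle map $CH_*(S^{[n]}_D)\to H_*(S^{[n]}_D)$ is an isomorphism.
\end{theorem}

The proofs of these two theorems fill Sections 4--7 of \cite{Se}. They use Nakajima's theorem, equivariant localization, higher Chow groups of stacks, a reduction of monomials to a normal form, and a signed count of normal forms, which is then compared with \eqref{main}. We use none of these steps. The generators, the relations and their completeness are all read off from the orbits of a toric variety.

\subsection{Labelled Points}

Let $X_k$ be the analogue of $S^{[k]}_D$ for $k$ labelled points, which are allowed to coincide, and put $X^{(\lambda)}=[X_{\ell(\lambda)}/G_\lambda]$. The three theorems above will be deduced from the following one.

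\begin{theorem}\label{decomp}
The incidence correspondences between the $X^{(\lambda)}$ and $S^{[n]}_D$ induce isomorphisms
$$\bigoplus_{\lambda\vdash n}CH_*(X^{(\lambda)})\cong CH_*(S^{[n]}_D),\qquad
\bigoplus_{\lambda\vdash n}H^{BM}_*(X^{(\lambda)})\cong H^{BM}_*(S^{[n]}_D),$$
compatible with the cycle maps. Moreover $\hat P_{S^{[n]}_D}=\sum_{\lambda\vdash n}\hat P_{X^{(\lambda)}}$.
\end{theorem}

Decompositions of this kind are known. For $D=\emptyset$ this one is due to G\"ottsche and Soergel \cite{GS} in cohomology and to de Cataldo and Migliorini \cite{CM1,CM2} in Chow groups. The closest work to ours is that of Maulik and Ranganathan \cite{MR}, who obtain the cohomological statement for logarithmic Hilbert schemes. These proofs rest on the decomposition theorem or, in \cite{CM1}, on results of Ellingsrud and Str{\o}mme about punctual Hilbert schemes. We take the correspondences and the dimension counts from de Cataldo and Migliorini. What we add is that a triangularity argument then finishes the proof, with no sheaf theory and no intersection number to compute.

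The spaces $X_k$ were introduced by Kim and Sato \cite{KS}, and Sato \cite{Sa} computed their Chow groups and motives from their construction by blow-ups. For a line in the plane they are among the polystellahedral toric varieties of Eur and Larson \cite{EL}. The Point-Point relations have the same shape as the relations on the toric moduli spaces of Losev and Manin \cite{LM}. For curves in place of surfaces, Arena and Song \cite{AS} describe the relative Hilbert scheme itself by weighted blow-ups.

\subsection{Outline}

Section \ref{background} recalls the moduli spaces and the calculus of correspondences. We prove Theorem \ref{decomp} in Section \ref{diagonal} and Theorem \ref{betti} in Section \ref{bettisection}. In Section \ref{plane} we turn to the plane, prove Theorem \ref{chow}, and describe the generators and relations. Section \ref{last} proves Theorem \ref{relations}.

\section{Background Materials}\label{background}

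\subsection{Expansions}

Let $N$ be the normal bundle of $D$ and $N^\circ$ the complement of its zero section. The \emph{expansion} of length $r$ is $S$ with a chain of $r$ bubbles $\PP(N\oplus\mathcal O_D)$ attached along $D$. Removing the double curves and the last copy of $D$ leaves its \emph{interior}, the smooth surface
$$(S\setminus D)\sqcup N^\circ\sqcup\dots\sqcup N^\circ .$$
We call these pieces the \emph{levels} $0,1,\dots,r$. The automorphism group $(\CS)^r$ of the expansion scales the bubbles. Expansions form a smooth Artin stack $\mathcal T$ of dimension $0$, and their interiors form a smooth family of surfaces $\mathcal W\to\mathcal T$ \cite{Li,ACFW}.

A finite subscheme, zero-cycle or tuple of points of the interior is \emph{stable} if it meets every bubble. The relative Hilbert scheme $M=S^{[n]}_D$ is the open substack of stable subschemes in $\Hilb^n(\mathcal W/\mathcal T)$. We use three foundational facts.

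\begin{itemize}
\item If $S$ is projective, then $M$ is a proper Deligne--Mumford stack \cite[Section 4]{LW}.
\item The Hilbert scheme of $n$ points of a smooth family of surfaces is smooth of relative dimension $2n$ \cite{Fo}. Hence $M$ is smooth of dimension $2n$.
\item The punctual Hilbert scheme of subschemes of length $m$ at a smooth point of a surface is irreducible of dimension $m-1$ \cite{Br}.
\end{itemize}

\subsection{The Space of Labelled Points}

For a finite set $I$, let $X_I$ be the open substack of stable tuples $(p_i)_{i\in I}$ in the $I$-fold fibre power of $\mathcal W$ over $\mathcal T$. It is a smooth variety, projective over $S^I$ \cite[Section 1.5]{AF}. We write $X_k$ when $I=\{1,\dots,k\}$. The following description goes back to \cite{KS}.

\begin{lemma}\label{blowup}
The variety $X_I$ is obtained from $S^I$ by blowing up the proper transforms of the loci $D^J\times S^{I\setminus J}$, for $\emptyset\ne J\subset I$, in order of decreasing $|J|$. Furthermore:
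\begin{enumerate}
\item The centre belonging to $J$ is $D^J\times X_{I\setminus J}$, of codimension $|J|$. Centres with the same $|J|$ are disjoint.
\item Let $E_J\subset X_I$ be the resulting divisor. A tuple lies on $E_J$ exactly when $J$ is the set of its points of level at least $a$, for some $a\ge1$. The pull-back of $D$ from the $i$th factor is $\sum_{J\ni i}E_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are local on $S^I$. Local equations of $D$ give a smooth map to $\A^I$, along which $X_I$ is pulled back from the corresponding space for the pair $(\A^1,0)$ \cite[Section 1.5]{AF}. For that pair and any ordering of $I$, the tuples $(u_1,\dots,u_k)$ with weakly increasing levels form an affine space with coordinates $u_1,u_2/u_1,\dots,u_k/u_{k-1}$. A coordinate vanishes exactly where the level jumps. So the space is toric, its cones are spanned by the vectors $e_J=\sum_{i\in J}e_i$ with $J$ running through a chain, and (2) holds for the divisors $E_J$ of these rays.

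For $0\le j\le k$, let $\Sigma_j$ be the fan whose cones are spanned by the sets
$$\{e_i:i\in K\}\cup\{e_{J_1},\dots,e_{J_s}\},\qquad K\subset J_1\subsetneq\dots\subsetneq J_s,\quad |K|\le j<|J_1|,\quad s\geq 0 .$$
Then $\Sigma_k$ is the fan of $\A^I$, and $\Sigma_0$ is the fan just found. The fan $\Sigma_{j-1}$ is the star subdivision of $\Sigma_j$ at the cones $\langle e_i:i\in J\rangle$ with $|J|=j$, which gives the sequence of blow-ups. No cone of $\Sigma_j$ contains two of these cones. The cones containing a given one correspond to the chains of nonempty subsets of $I\setminus J$. This proves (1).
\end{proof}

\subsection{The Hilbert--Chow Morphism}\label{HC}

The variety $Y=X_n/\SG_n$ parametrizes stable effective zero-cycles of degree $n$, up to scaling of the bubbles. The Hilbert--Chow morphism of the family $\mathcal W/\mathcal T$ gives a map $\rho:M\to Y$. It is proper when $S$ is projective. It is therefore proper in general, since it is the restriction, over an open set, of the same map for a smooth projective compactification of the pair $(S,D)$.

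For a partition $\lambda$ of $n$, let $Y_\lambda\subset Y$ consist of the cycles $\sum\lambda_ip_i$ with the $p_i$ distinct. Write $\mu\le\lambda$ if $\mu$ is obtained by merging parts of $\lambda$, so that $\mu<\lambda$ implies $\ell(\mu)<\ell(\lambda)$. We have the following two facts.

\begin{enumerate}
\item[(a)] The map $X^{(\lambda)}\to Y$, $(p_i)\mapsto\sum\lambda_ip_i$, is proper with finite fibres. Its image is $\bigcup_{\mu\le\lambda}Y_\mu$, and it is bijective over $Y_\lambda$. In particular $Y_\lambda$ is locally closed and irreducible of dimension $2\ell(\lambda)$.
\item[(b)] The fibres of $\rho$ over $Y_\lambda$ are irreducible of dimension $n-\ell(\lambda)$.
\end{enumerate}

The map in (a) is proper because both spaces are proper over $S^n/\SG_n$, and the rest of (a) is clear on points. The fibre in (b) is a product of punctual Hilbert schemes of lengths $\lambda_i$, divided by the finite stabilizer of the cycle in $(\CS)^r$.

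\subsection{Correspondences}\label{corr}

Let $A$ and $B$ be smooth Deligne--Mumford stacks, proper over $Y$, of pure dimensions $2a$ and $2b$. Put
$$\Corr(A,B)=CH_{a+b}(A\times_YB).$$
The composite $vu$ of $u\in\Corr(A,B)$ and $v\in\Corr(B,C)$ is obtained by intersecting $u\times v$ with the diagonal of $B$ and pushing forward from $A\times_YB\times_YC$ to $A\times_YC$. Composition is associative, and the diagonals are the identities. We write $u^t$ for the transpose of $u$. Correspondences act functorially, and compatibly with the cycle map, by
$$CH_i(A)\to CH_{i+b-a}(B),\qquad H^{BM}_i(A)\to H^{BM}_{i+2(b-a)}(B).$$
The second map is a morphism of mixed Hodge structures up to a Tate twist by $b-a$. See \cite[Chapters 16 and 19]{Fu1} and \cite{CM2} for this formalism, and \cite{Vi} and \cite[Section 2]{AGV} for intersection theory on stacks.

Since $H^{BM}_i(A)=H^{4a-i}(A)=H^i_c(A)^\vee$, these shifts in degree and weight are exactly the ones removed by the normalization of $\hat P$.

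\section{Decomposition of the Diagonal}\label{diagonal}

\begin{proof}[\textbf{Proof of Theorem \ref{decomp}}]
Let $\lambda,\kappa,\mu$ be partitions of $n$. By (a) and (b), the parts of our fibre products that lie over $Y_\mu$ are as follows.
$$\begin{array}{c|c|c|c}
 &\text{nonempty for}&\text{dimension over }Y_\mu&\text{dimension of cycles in }\Corr\\ \hline
M\times_YM&\text{all }\mu&2n&2n\\
X^{(\lambda)}\times_YM&\mu\le\lambda&n+\ell(\mu)&n+\ell(\lambda)\\
X^{(\lambda)}\times_YX^{(\kappa)}&\mu\le\lambda,\ \mu\le\kappa&2\ell(\mu)&\ell(\lambda)+\ell(\kappa)
\end{array}$$
The first of the two dimensions never exceeds the second. So each group of correspondences has as a basis the irreducible components of the required dimension. Equality holds for every $\mu$ in the first row, only for $\mu=\lambda$ in the second, and only for $\mu=\lambda=\kappa$ in the third. In each of these cases the fibres over the irreducible variety $Y_\mu$ are irreducible of constant dimension. Hence $Y_\mu$ contributes exactly one such component, and this component contains the general fibre over $Y_\mu$. Calling these components $Z_\mu$ in the first row and $\Gamma_\lambda$ in the second, we get
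$$\Corr(M,M)=\bigoplus_\mu\Q Z_\mu,\qquad \Corr(X^{(\lambda)},M)=\Q\Gamma_\lambda,\qquad
\Corr(X^{(\lambda)},X^{(\kappa)})=\begin{cases}\Q\id&\lambda=\kappa,\\0&\lambda\ne\kappa.\end{cases}$$
In particular there are rational numbers $d_\lambda$ with
\begin{equation}\label{orth}
\Gamma_\lambda^t\Gamma_\lambda=d_\lambda\id,\qquad \Gamma_\kappa^t\Gamma_\lambda=0\quad(\kappa\ne\lambda).
\end{equation}

Now compose in the other order. The intersection that defines $\Gamma_\lambda\Gamma_\lambda^t$ is $\Gamma^t_\lambda\times_{X^{(\lambda)}}\Gamma_\lambda$. It maps to $M\times_YM$ with finite fibres, so its dimension is at most the expected dimension $2n$. The intersection is therefore proper, and all its multiplicities are positive \cite[Proposition 7.1]{Fu1}. Its image contains $Z_\lambda$ and lies over $\bigcup_{\mu\le\lambda}Y_\mu$. Thus
$$\Gamma_\lambda\Gamma_\lambda^t=a_\lambda Z_\lambda+\sum_{\mu<\lambda}a_{\lambda\mu}Z_\mu,\qquad a_\lambda>0 .$$
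By triangularity the classes $\Gamma_\lambda\Gamma^t_\lambda$ form a basis of $\Corr(M,M)$. Expand the diagonal in this basis:
\begin{equation}\label{diag}
\id_M=\sum_\lambda c_\lambda\Gamma_\lambda\Gamma_\lambda^t .
\end{equation}
Composing \eqref{diag} with $\Gamma_\lambda$ and using \eqref{orth} gives $\Gamma_\lambda=c_\lambda d_\lambda\Gamma_\lambda$. Since $\Gamma_\lambda$ is a basis vector, $c_\lambda d_\lambda=1$. Equations \eqref{orth} and \eqref{diag} now say that $(\Gamma_\lambda)_\lambda$ and $(c_\lambda\Gamma^t_\lambda)_\lambda$ are mutually inverse. The theorem follows from Section \ref{corr}.
\end{proof}

\begin{remark}
We have taken $S$ to be connected, as usual. If it is not, the same proof applies with the connected components of the $X^{(\lambda)}$ and $Y_\lambda$ as the indexing set. The case $D=\emptyset$ of Theorem \ref{decomp} gives G\"ottsche's formula.
\end{remark}

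\section{Betti Numbers of the Relative Hilbert Scheme}\label{bettisection}

We use two classical formulas. First, blowing up a smooth centre $Z$ of codimension $c$ in a smooth variety adds the canonical summand $\bigoplus_{i=1}^{c-1}H^{*-2i}(Z)(-i)$ to the cohomology. Second, $H^*(D^k/\SG_k)$ is the $k$th graded symmetric power of $H^*(D)$ \cite{Ma}. Both statements also hold with compact supports. The second gives, for either meaning of $P$,
\begin{equation}\label{mac}
\sum_\mu q^{|\mu|}z^{\ell(\mu)}P_{D^{(\mu)}}(t)=\prod_{m\ge1}\frac{(1+tzq^m)^{b_1(D)}}{(1-zq^m)^{b_0(D)}(1-t^2zq^m)^{b_2(D)}}.
\end{equation}
This series equals $C_D(q,t)$ at $z=t^{-2}$ and $C'_D(q,t)$ at $z=1$.

\begin{proof}[\textbf{Proof of Theorem \ref{betti}}]
Let $I$ index the parts of a partition $\lambda$. Lemma \ref{blowup} and the blow-up formula give a $G_\lambda$-equivariant isomorphism
$$H^*(X_I)\cong H^*(S^I)\oplus\bigoplus_{\emptyset\ne J\subset I}\ \bigoplus_{i=1}^{|J|-1}H^{*-2i}(D^J\times X_{I\setminus J})(-i),$$
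and likewise for $H^*_c$. The orbits of $G_\lambda$ on the subsets $J$ correspond to the ways of dividing the parts of $\lambda$ into two partitions, $\lambda=\mu\cup\kappa$. The stabilizer of $J$ is $G_\mu\times G_\kappa$. Taking invariants and normalizing, we obtain
$$\hat P_{X^{(\lambda)}}=\hat P_{S^{(\lambda)}}+\sum_{\lambda=\mu\cup\kappa,\ \mu\ne\emptyset}\frac{1-t^{2-2\ell(\mu)}}{t^2-1}\,P_{D^{(\mu)}}\hat P_{X^{(\kappa)}} .$$
If we allow $\mu=\emptyset$, this reads
$$(t^2-1)\hat P_{S^{(\lambda)}}=\sum_{\lambda=\mu\cup\kappa}\bigl(t^{2-2\ell(\mu)}-1\bigr)P_{D^{(\mu)}}\hat P_{X^{(\kappa)}} .$$
Multiply by $q^{|\lambda|}$ and sum over $\lambda$. Theorem \ref{decomp}, applied to $(S,\emptyset)$ on the left and to $(S,D)$ on the right, together with \eqref{mac}, gives
$$(t^2-1)\hat H_S(q,t)=\bigl(t^2C_D(q,t)-C'_D(q,t)\bigr)\sum_nq^n\hat P_{S^{[n]}_D}(t).$$
If $D$ is complete, then $b_0(D)=b_2(D)$, and so $C'_D(q,t)=C_D(q,t^{-1})$.
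\end{proof}

\begin{remark}\label{complete}
The coefficient of $q$ on the right of \eqref{main} is $\hat P_S+b_0(D)-b_2(D)$, while $S^{[1]}_D=S$. So \eqref{main} can hold as written only if $b_0(D)=b_2(D)$. For ordinary and virtual Betti numbers alike, this means that $D$ is complete.
\end{remark}

\begin{example}
The variety $X_2$ is the blow-up of $S^2$ along $D^2$, so $P_{S^{[2]}_D}=P_{S^{[2]}}+t^2P_{D^2/\SG_2}$. For a line in the plane, the even Betti numbers $1,2,3,2,1$ of $S^{[2]}$ become $1,3,4,3,1$.
\end{example}

\section{The Projective Plane and a Line}\label{plane}

From here on $S=\PP^2$, and $D$ is the line at infinity of the plane $\C^2$ with coordinates $x,y$.

\subsection{Torus Action}

We need the following standard facts.

\begin{theorema}\cite{FS}, \cite[Sections 5.1, 5.2]{Fu2}
Let $X$ be a smooth projective toric variety. Then $CH_*(X)$ is generated by the closures of the torus orbits. The relations among these generators are spanned by the divisors, on each orbit closure, of the characters of that orbit. The cycle map $CH_*(X)\to H_*(X)$ is an isomorphism.
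\end{theorema}

Let $\Aff$ be the group of affine transformations of $\C^2$. The centres in Lemma \ref{blowup} are invariant under $\Aff^I$, so this group acts on $X_I$. Its diagonal torus makes $X_I$ a smooth projective toric variety.

\begin{proof}[\textbf{Proof of Theorem \ref{chow}}]
The cycle map is an isomorphism for each toric variety $X_\ell$. Taking $G_\lambda$-coinvariants shows the same for $X^{(\lambda)}$. Now apply Theorem \ref{decomp}.
\end{proof}

We next describe the orbits. The interior of a bubble is $\C^2\setminus0$, with $\CS$ acting by scalars. Indeed, if $s_1,\dots,s_r$ are the smoothing parameters of the double curves, then $s_1\cdots s_ax$ and $s_1\cdots s_ay$ restrict to coordinates on level $a$. The group $\Aff$ acts on these coordinates through its linear part. A point of $X_I$ thus consists of a level and a vector $(x_i,y_i)$ for each $i$. The vectors in a bubble are nonzero and are taken up to a common scalar.

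A torus orbit is therefore specified by its \emph{type} $\tau$, which records the level of each point and which of its coordinates vanish. We write $V_\tau$ for the closure of this orbit.

\subsection{Generators and Relations}\label{genrel}

We follow the notation of \cite{Se}. Take commuting symbols $\alpha_d[m]$, with $d=0,1,2$, and $\beta^a_d[m]$, with $d=0,1$ and $a\ge1$. The integer $m\ge1$ is the \emph{multiplicity}. A monomial in these symbols is \emph{stable} if the superscripts that occur are exactly $1,\dots,r$ for some $r\ge0$.

\begin{definition}
Let $w=w_1\cdots w_\ell$ be a stable monomial whose multiplicities $\lambda_1,\dots,\lambda_\ell$ form a partition of $n$. For each $i$ choose a general locus $A_i$ of the following kind: a $d$-dimensional affine subspace of $\C^2$ for $\alpha_d$, a fibre over $D$ in level $a$ for $\beta_0^a$, and all of level $a$ for $\beta^a_1$. Consider the variety of tuples $(p_1,\dots,p_\ell,Z)$, up to scaling of the bubbles, where the $p_i\in A_i$ are distinct and $Z$ is a subscheme with cycle $\sum\lambda_ip_i$. The \emph{product cycle} $[w]$ is the closure of its image in $M$, multiplied by the degree of the map onto that image.
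\end{definition}

The degree counts the labellings of a general $Z$, so that for example $[\alpha_2[1]^n]=n!\,[M]$. This is Nakajima's normalization, and it is implicit in the relations of \cite{Se}.

To state the relations, define ring homomorphisms $\sigma_a$ that split level $a$ in two. For $a\geq0$, the map $\sigma_a$ raises by one every superscript greater than $a$, acts on level $a$ by
\begin{align*}
\sigma_0&:\ \alpha_d[m]\mapsto\alpha_d[m]+\beta^1_{d-1}[m],\\
\sigma_a&:\ \beta^a_d[m]\mapsto\beta_d^a[m]+\beta_d^{a+1}[m]\qquad(a\ge1),
\end{align*}
and fixes all other symbols. Here and below $\beta^a_{-1}[m]=0$.

\subsubsection{Point-Bubble Relations}
For $d\in\{0,1\}$ and a stable monomial $R$, these are
\begin{equation}\label{PB}
\alpha_d[m]\,R=\beta^1_d[m]\,\sigma_0(R).
\end{equation}

\subsubsection{Point-Point, Point-Line and Line-Line Relations}
For a stable monomial $\beta^a_d[m]\beta^a_e[m']R$, these are the cases $(d,e)=(0,0)$, $(1,0)$ and $(1,1)$, respectively, of
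\begin{equation}\label{BB}
\begin{split}
&\beta^a_{d-1}[m]\,\beta^a_e[m']\,R+\beta^a_d[m]\,\beta^{a+1}_e[m']\,\sigma_a(R)\\
&\qquad=\beta^a_d[m]\,\beta^a_{e-1}[m']\,R+\beta^{a+1}_d[m]\,\beta^a_e[m']\,\sigma_a(R).
\end{split}
\end{equation}
The case $(0,1)$ is the case $(1,0)$ with the two factors exchanged.

\subsection{Product Cycles as Orbit Closures}

Fix a partition $\lambda$ of $n$ with $\ell$ parts. To a type $\tau$ on $X_\ell$ attach the \emph{word} $(w_1,\dots,w_\ell)$ as follows. If the $i$th point has $d$ nonvanishing coordinates, then $w_i=\alpha_d[\lambda_i]$ when its level is $0$, and $w_i=\beta^a_{d-1}[\lambda_i]$ when its level is $a\ge1$. Every word with these multiplicities and a stable product occurs.

Let $\Phi_\lambda:CH_*(X_\ell)\to CH_*(M)$ be the push-forward to $X^{(\lambda)}$ followed by $\Gamma_\lambda$.

\begin{lemma}\label{product}
$\Phi_\lambda[V_\tau]=[w_1\cdots w_\ell]$.
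\end{lemma}

\begin{proof}
Let $K_c\subset X_\ell$ be the locus of tuples with exactly $\ell-c$ distinct points. In the relative Hilbert scheme of the universal expansion over $X_\ell$, let $\widetilde\Gamma$ be the reduced closure of the set of pairs $(p,Z)$ where $p\in K_0$ and $Z$ has cycle $\sum\lambda_ip_i$. Let $\pi$ and $\epsilon$ be its maps to $X_\ell$ and $M$. Together they map $\widetilde\Gamma$ birationally onto the pull-back of $\Gamma_\lambda$ to $X_\ell\times_YM$, so $\Phi_\lambda=\epsilon_*\pi^!$. Over $K_0$ the map $\pi$ is a locally trivial fibration with reduced fibres of dimension $n-\ell$. Over $K_c$ its fibres have dimension at most $n-\ell+c$.

Replace $V_\tau$ by the rationally equivalent translate $V=gV_\tau$, for general $g\in\Aff^\ell$. This is the closure of the locus where $p_i\in A_i$ for all $i$. There are finitely many orbits of $\Aff^\ell$, obtained by fixing the levels, and $K_c$ meets each of them in codimension $2c$ or not at all. By Kleiman's theorem on general translates \cite[B.9.2]{Fu1}, applied in each orbit, $V\cap K_c$ has codimension at least $2c$ in $V$. So for $c>0$ the set $\pi^{-1}(V\cap K_c)$ has dimension less than $\dim V+n-\ell$, and it contributes nothing to $\pi^![V]$. Hence $\pi^![V]$ is the class of the closure of $\pi^{-1}(V\cap K_0)$. Its push-forward is the product cycle, by definition.
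\end{proof}

\section{Proof of Theorem \ref{relations}}\label{last}

Fix $\lambda$ and write out the toric presentation of $CH_*(X_\ell)$. The generators are the $[V_\tau]$. The characters of the orbit of type $\tau$ are the Laurent monomials in its nonvanishing coordinates that have degree zero in each bubble. Their group is generated by:
\begin{enumerate}
\item the ratios $x_i/y_i$ of the two coordinates of one point;
\item the coordinates $z$ of points of level $0$;
\item the ratios $z/z'$ of coordinates of two different points in one bubble.
\end{enumerate}

Let $z$ be a coordinate of the $i$th point, and let $L_z\subset X_\ell$ be the preimage of the line $z=0$ in the $i$th factor. No centre of Lemma \ref{blowup} maps into this line, so $L_z$ is a prime divisor. By part (2) of that lemma,
\begin{equation}\label{div}
\dv(z)=L_z-\sum_{J\ni i}E_J .
\end{equation}
Since $X_\ell$ is a smooth toric variety, an invariant prime divisor that does not contain $V_\tau$ either misses it or cuts it transversally in one orbit closure. Intersecting with $L_z$ sets $z=0$. Intersecting with $E_J$ splits one level in two, so that $J$ becomes the set of points beyond the split. The intersection is empty if there is no such splitting, or if the result would put the zero vector in a bubble. We restrict \eqref{div} to $V_\tau$ in each of the three cases.

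\medskip
(1) The divisor of $x_i/y_i$ is $L_{x_i}-L_{y_i}$. These relations say precisely that $[V_\tau]$ depends only on the word of $\tau$. We may therefore take the words as generators and discard these relations.

\medskip
(2) Let $z$ belong to the $i$th point, with symbol $\alpha_{d+1}[m]$, and let $R$ be the rest of the word. The term $L_z$ gives $\alpha_d[m]R$. The terms $E_J$ create a new first bubble. It contains the $i$th point and an arbitrary set of the other points of level $0$ that are not of kind $\alpha_0$. Their sum is $\beta^1_d[m]\sigma_0(R)$. So the relation is \eqref{PB}.

\medskip
(3) Let $z$ and $z'$ belong to the points $i$ and $j$, with symbols $\beta^a_d[m]$ and $\beta^a_e[m']$, and let $R$ be the rest of the word. Then
$$\dv(z/z')=\Bigl(L_z+\sum_{J\ni j,\ J\not\ni i}E_J\Bigr)-\Bigl(L_{z'}+\sum_{J\ni i,\ J\not\ni j}E_J\Bigr).$$
The term $L_z$ gives $\beta^a_{d-1}[m]\beta^a_e[m']R$, which is zero if $d=0$. The first sum runs over all splittings of level $a$ that leave $i$ in level $a$ and move $j$ to level $a+1$. It gives $\beta^a_d[m]\beta^{a+1}_e[m']\sigma_a(R)$. The second bracket is the same with $i$ and $j$ exchanged. So the relation is \eqref{BB}.

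\medskip
Thus $CH_*(X_\ell)$ is the vector space spanned by the words, modulo \eqref{PB} and \eqref{BB} read with labelled factors. Now take $G_\lambda$-coinvariants. This operation is exact, and it forgets the labels, since the $G_\lambda$-orbits of words are the stable monomials with multiplicities $\lambda$. So $CH_*(X^{(\lambda)})$ is the vector space spanned by these monomials, modulo \eqref{PB} and \eqref{BB}.

By Theorems \ref{decomp} and \ref{chow} and Poincar\'e duality, the direct sum of these spaces over all partitions $\lambda$ of $n$ maps isomorphically onto $H^*(M)$. By Lemma \ref{product}, each monomial goes to its product cycle. This proves Theorem \ref{relations}.\qed

\end{document}
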